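\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\K}{\textup{K}}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cstar}{\texorpdfstring{$\textup C^*$\nobreakdash-}{C*-}}
\newcommand*{\Toep}{\mathcal T}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\au}{\approx_{\mathrm u}}

\begin{document}

\title{An elementary proof of Cuntz Splice invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every graph \Cstar{}algebra is a full corner in the \Cstar{}algebra of its Cuntz Splice, using neither classification theorems nor other graph moves.
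\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a countable directed graph and let $v$ be a vertex supporting at least two return paths. The Cuntz Splice $E_C^v$ arises by attaching two vertices and six edges at~$v$. This operation can change the flow equivalence class of the associated shift, but not the $\K$-theory of the graph \Cstar{}algebra. Cuntz Splice invariance is the assertion that
\begin{equation}\label{eq:main}
\Cst(E)\otimes\Comp\cong\Cst(E_C^v)\otimes\Comp.
\end{equation}

For simple Cuntz--Krieger algebras, Cuntz~\cite{Cuntz:Problem} reduced this to the single isomorphism $\mathcal O_2\cong\mathcal O_{2_-}$, which R\o rdam~\cite{Rordam:CK} established. Bentmann~\cite{Bentmann} proved~\eqref{eq:main} whenever $\Cst(E)$ is purely infinite and has finitely many ideals. He computed the invariant of~\cite{Bentmann-Meyer}, whose completeness rests on Kirchberg's classification by ideal-related KK-theory.

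The simplest earlier proof we know is due to Eilers, Restorff, Ruiz and S\o rensen~\cite{ERRS}, and it covers all countable graphs. They compare the single splice with the double splice by means of R\o rdam's theorem, a classification theorem for extensions by~$\Comp$, stable weak cancellation and Kirchberg's embedding theorem. They then compare the double splice with~$E$ by desingularization and a calculus of row and column operations realized by graph moves.

In this article, we prove~\eqref{eq:main} for all countable graphs without any of these tools. Beyond basic \Cstar{}algebra theory, we use only the three textbook results stated at the end of Section~\ref{sec:graphs}. In particular, we do not assume that $\mathcal O_2\cong\mathcal O_{2_-}$, and we need neither the Rokhlin property nor the bounds on exponential length that enter R\o rdam's proof of it.

Here is the idea. The two return paths yield a finite subgraph $F\ni v$ with $\K_*(\Cst(F))=0$. The rest of~$E$ interacts with the Toeplitz algebra of~$F$ only through the vertex projections and the gap projections. We show that these projections determine a homomorphism out of the Toeplitz algebra up to approximate unitary equivalence. The proof combines one explicit approximate intertwiner with an Eilenberg swindle. The same result applies to~$F_C^v$. Hence any two homomorphisms in opposite directions that respect these projections can be intertwined to an isomorphism, which extends by the identity on the rest of~$E$.

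Several ideas are borrowed. Exchanging a finite piece of the graph goes back to Cuntz~\cite{Cuntz:Problem,Rordam:CK}, and it is done with relative graph algebras and their gap projections in~\cite{ERRS}. The scheme of existence, uniqueness and intertwining is Elliott's, and was applied to Cuntz--Krieger algebras in~\cite{Rordam:CK}. Our uniqueness result is a relative of those in \cite{Rordam:Limits,Rordam:CK,Lin-Phillips}. Deducing uniqueness from domination and absorption follows the pattern of Voiculescu's theorem and of Kirchberg's work (see \cite{Arveson,Gabe}), and forming direct sums along a homotopy is a known device (see \cite{Dadarlat,Lin-Phillips,Phillips}). What we add is that both steps can be done by hand for Toeplitz graph algebras, with an arbitrary target, and that a suitable subgraph of~$E$ makes the double splice and all moves unnecessary.

Section~\ref{sec:graphs} contains preliminaries and Section~\ref{sec:unique} the uniqueness result. We treat the finite subgraph in Section~\ref{sec:finite} and arbitrary graphs in Section~\ref{sec:general}.

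\section{Graph \Cstar{}algebras}
\label{sec:graphs}

We fix notation, find the subgraph~$F$, and state the results that we quote. All graphs are countable. Homomorphisms of \Cstar{}algebras preserve adjoints but need not be unital.

\begin{definition}[Graph notions]
A \emph{path} in a graph $E=(E^0,E^1,r,s)$ is a sequence of edges $\mu=e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$. Its length is $|\mu|=n$, and vertices count as paths of length zero. A \emph{cycle at~$v$} is a path of positive length from~$v$ to~$v$. It is a \emph{return path} if it does not visit~$v$ in between. A vertex is \emph{regular} if it emits a finite, non-zero number of edges. The graph is \emph{strongly connected} if there is a path from every vertex to every other.
\end{definition}

\begin{definition}[Cuntz Splice]
For $v\in E^0$, the graph $E_C^v$ consists of~$E$, two new vertices $u_1,u_2$, and the six new edges shown here:
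\[
\xymatrix{v\ar@/^0.5em/[r] & u_1 \ar@/^0.5em/[l] \ar@/^0.5em/[r] \ar@(ul,ur) & u_2 \ar@/^0.5em/[l] \ar@(ur,dr)}
\]
\end{definition}

\begin{definition}[Graph algebras]
The \emph{Toeplitz algebra} $\Toep(E)$ is the universal \Cstar{}algebra generated by mutually orthogonal projections $p_w$, $w\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually orthogonal ranges, such that $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\le p_{s(e)}$. The \emph{gap projection} at a regular vertex~$w$ is
\[
q_w=p_w-\sum_{s(e)=w}s_es_e^*.
\]
The \emph{graph \Cstar{}algebra} $\Cst(E)$ is obtained by imposing $q_w=0$ for all regular~$w$.
\end{definition}

We write $s_\mu=s_{e_1}\cdots s_{e_n}$ and $s_w=p_w$. The elements $s_\mu s_\nu^*$ with $r(\mu)=r(\nu)$ span a dense subspace of either algebra.

We regard a \Cstar{}algebra~$D$ as the upper left corner of $D\otimes\Comp$. Let $V(D)$ be the monoid of Murray--von Neumann classes of projections in $D\otimes\Comp$. In this monoid, $a\le b$ means that $a$ is a summand of~$b$. For instance, $[p_{r(\mu)}]\le[p_{s(\mu)}]$ for every path~$\mu$.

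\begin{lemma}\label{lem:exist}
Let $G$ be a finite graph with only regular vertices. Let $Q_w\le P_w$, $w\in G^0$, be projections in~$D$ such that the $P_w$ are mutually orthogonal and $[P_w-Q_w]=\sum_{s(e)=w}[P_{r(e)}]$ in $V(D)$. Then there is a homomorphism $\Toep(G)\to D$ with $p_w\mapsto P_w$ and $q_w\mapsto Q_w$.
\end{lemma}

\begin{proof}
The equivalence at~$w$ is implemented by a row matrix $(S_e)_{s(e)=w}$ over~$D$. Send $s_e$ to~$S_e$.
\end{proof}

\begin{definition}[$\K$-trivial graphs]
We call a graph~$G$ \emph{$\K$-trivial} if it is finite and strongly connected, some vertex emits at least two edges, and the Abelian group with generators $w\in G^0$ and relations $w=\sum_{s(e)=w}r(e)$ is zero.
\end{definition}

At each vertex of such a graph there are two cycles neither of which extends the other: go to a vertex emitting two edges, take one or the other, and return.

\begin{lemma}\label{lem:subgraph}
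If $v\in E^0$ supports two return paths, then $v$ lies in a $\K$-trivial subgraph of~$E$. If $F$ is $\K$-trivial and $v\in F^0$, then $F_C^v$ is $\K$-trivial.
\end{lemma}

\begin{proof}
Let $\kappa$ be a shortest cycle at~$v$. It has no repeated vertices, so any other return path at~$v$ has a first edge~$e$ outside~$\kappa$. Let $\nu$ be a shortest path, possibly of length zero, from $r(e)$ to a vertex of~$\kappa$. The union of $\kappa$ and~$e\nu$ is a strongly connected subgraph in which $z=s(e)$ emits two edges and every other vertex emits one. Its relations therefore give $w=z$ for all vertices~$w$, and then $z=2z$. So its group is zero.

In $F_C^v$, the relation at~$u_2$ gives $u_1=0$. The relations at the vertices of~$F$ then become those of~$F$, so these vertices vanish. Finally, the relation at~$u_1$ gives $u_2=0$. The other conditions are clear.
\end{proof}

We now list the quoted results. Two unital homomorphisms $\varphi,\psi\colon A\to D$, with $A$ separable, are \emph{approximately unitarily equivalent}, written $\varphi\au\psi$, if there are unitaries $z_n\in D$ with $z_n\psi(a)z_n^*\to\varphi(a)$ for all $a\in A$.

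\begin{theorem}[Cuntz, Cuntz--Krieger]\label{thm:Cuntz}
Let $G$ be $\K$-trivial and let $A=\Cst(G)$. Then all non-zero projections in $A\otimes\Comp$ are equivalent, and the unitary group of $p_wAp_w$ is path-connected for every $w\in G^0$.
\end{theorem}

Indeed, $A$ is simple and purely infinite, and its $\K$-groups are the cokernel and kernel of $1-\mathsf A^{\mathrm t}$ on~$\Z^{G^0}$, where $\mathsf A$ is the adjacency matrix (see \cite{Cuntz-Krieger,Cuntz:MarkovII,Raeburn}). This square matrix is surjective by assumption, hence bijective, so $\K_*(A)=0$. For a unital, simple, purely infinite algebra, $\K_0$ classifies the non-zero projections, and $\K_1$ is the group of components of the unitary group of any non-zero corner \cite[\S1]{Cuntz:K}.

\begin{theorem}[Elliott; see {\cite[Corollary~2.3.4]{Rordam:Book}}]\label{thm:Elliott}
Let $\alpha\colon A\to B$ and $\beta\colon B\to A$ be unital homomorphisms of separable \Cstar{}algebras with $\beta\alpha\au\id_A$ and $\alpha\beta\au\id_B$. Then there is an isomorphism $\theta\colon A\to B$ with $\theta\au\alpha$.
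\end{theorem}

\begin{theorem}[Brown {\cite[Corollary~2.6]{Brown}}]\label{thm:Brown}
Let $B$ be a separable \Cstar{}algebra and let $P$ be a multiplier projection such that $PBP$ generates~$B$ as a closed ideal. Then $PBP\otimes\Comp\cong B\otimes\Comp$.
\end{theorem}

\section{The uniqueness result for Toeplitz algebras}
\label{sec:unique}

Throughout this section, $G$ is a $\K$-trivial graph. For homomorphisms $\varphi,\psi$ from a unital \Cstar{}algebra into matrix algebras over~$D$, we write $\varphi\sim\psi$ \emph{over~$D$} if $\varphi=W\psi(\cdot)W^*$ for a matrix~$W$ over~$D$ with $W^*W=\psi(1)$. This is an equivalence relation, compatible with direct sums and with composition. We embed $D$ into $D_\infty=\ell^\infty(D)/c_0(D)$ by constant sequences.

\begin{lemma}\label{lem:summand}
Let $\varphi,\psi\colon\Toep(G)\to D$ be homomorphisms with $\psi(p_w)\le\varphi(p_w)$ and $\psi(q_w)\le\varphi(q_w)$ for all~$w$. Then $\varphi\sim\psi\oplus\sigma$ over~$D_\infty$ for a homomorphism $\sigma\colon\Toep(G)\to D_\infty$ with $\sigma(p_w)\le\varphi(p_w)$ and $\sigma(q_w)=\varphi(q_w)-\psi(q_w)$.
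\end{lemma}

\begin{proof}
Uncountably many infinite paths start at each vertex, while only countably many are eventually periodic or share a tail with a given one. So we may choose infinite paths~$x_w$ starting at $w\in G^0$ such that none is eventually periodic and no two share a tail. Then the paths $\mu x_{r(\mu)}$ are distinct for distinct finite paths~$\mu$.

Fix $n\ge1$. Choose $m>n$ such that the paths $\mu x_{r(\mu)}$ with $|\mu|\le n$ already differ in their first $m$ edges. Let $\tau_w$ be a cycle at~$w$ that begins with the first $m$ edges of~$x_w$. Note that $q_{r(\mu)}s_\mu^*s_\nu=0$ unless $\mu$ extends~$\nu$. Hence the partial isometries
\begin{equation}\label{eq:orth}
s_\mu q_{r(\mu)}\quad\text{and}\quad s_\mu s_{\tau_{r(\mu)}},\qquad|\mu|\le n,
\end{equation}
all have mutually orthogonal ranges. For $k\ge0$, put
\[
X_k=\sum_{|\mu|=k}\varphi(s_\mu)\,\psi(q_{r(\mu)}s_\mu^*),\qquad
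Y_k=\sum_{|\mu|=k}\varphi(s_\mu s_{\tau_{r(\mu)}})\,\psi(s_\mu^*).
\]
The projections $R_k=\sum_{|\mu|=k}\psi(s_\mu s_\mu^*)$ decrease, and $\psi(p_w)\le\varphi(p_w)$ gives
\[
X_k^*X_k=R_k-R_{k+1},\qquad Y_k^*Y_k=R_k,\qquad X_0=\sum_w\psi(q_w).
\]
By~\eqref{eq:orth} and $\psi(q_w)\le\varphi(q_w)$, the ranges of $X_0,\dots,X_n,Y_1,\dots,Y_n$ are mutually orthogonal. With $\lambda_k=\sqrt{1-k/n}$, define
\[
W_n=\sum_{k=0}^{n-1}\lambda_kX_k+\frac1{\sqrt n}\sum_{k=1}^nY_k,\qquad
W_n'=\sum_{k=0}^{n-1}\lambda_kX_{k+1}+\frac1{\sqrt n}\sum_{k=1}^nY_{k+1}.
\]
Then $W_n\psi(q_w)=\psi(q_w)$ and
\[
W_n^*W_n=\sum_{k=0}^{n-1}\Bigl(1-\frac kn\Bigr)(R_k-R_{k+1})+\frac1n\sum_{k=1}^nR_k=R_0=\psi(1).
\]
Splitting off the first edge of each path in $X_{k+1}$ and $Y_{k+1}$ shows that
\begin{equation}\label{eq:shift}
\varphi(s_e)W_n=W_n'\psi(s_e),\qquad \varphi(s_e^*)W_n'=W_n\psi(s_e^*)
\end{equation}
for every edge~$e$. Moreover, $X_0\psi(s_e)=0=\varphi(s_e^*)X_0$, and
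\[
W_n-W_n'-X_0=\sum_{k=1}^n(\lambda_k-\lambda_{k-1})X_k+\frac{Y_1-Y_{n+1}}{\sqrt n}.
\]
This element has norm at most $3/\sqrt n$, because $X_1,\dots,X_n$ have orthogonal ranges and orthogonal supports and $|\lambda_k-\lambda_{k-1}|\le1/\sqrt n$. Thus \eqref{eq:shift} holds up to $3/\sqrt n$ with $W_n$ in place of~$W_n'$.

The $s_e$ generate $\Toep(G)$, so $W=(W_n)_n\in D_\infty$ satisfies $\varphi(a)W=W\psi(a)$ for all~$a$. Also $W^*W=\psi(1)$ and $W\psi(q_w)W^*=\psi(q_w)$. The projection $WW^*$ commutes with the image of~$\varphi$, and $\sigma(a)=\varphi(a)-W\psi(a)W^*$ is the required homomorphism.
\end{proof}

\begin{lemma}\label{lem:swindle}
Let $A=\Cst(G)$. There is a homomorphism $\rho\colon A\to A_\infty$ such that $\rho(p_w)=p_w$ for all~$w$ and $\rho\sim\rho\oplus\id_A$ over~$A_\infty$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Cuntz}, $[p_w]=n[p_w]$ in $V(A)$ for every $n\ge1$. So there are isometries $y_{n,1},\dots,y_{n,n}\in A$ that commute with all~$p_w$ and whose range projections sum to~$1$. The endomorphism $\delta(a)=y_{2,1}ay_{2,1}^*+y_{2,2}ay_{2,2}^*$ fixes all~$p_w$. Hence $z=\sum_e\delta(s_e)s_e^*$ is a unitary in $\bigoplus_wp_wAp_w$ with $\delta(s_e)=zs_e$. By Theorem~\ref{thm:Cuntz}, there is a path of unitaries~$z_t$ in this subalgebra from $z_0=1$ to $z_1=z$. The formulas $\delta_t(p_w)=p_w$ and $\delta_t(s_e)=z_ts_e$ define endomorphisms with $\delta_0=\id_A$ and $\delta_1=\delta\sim\delta_0\oplus\id_A$. Put
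\[
\rho_n(a)=\sum_{k=1}^ny_{n,k}\,\delta_{(k-1)/n}(a)\,y_{n,k}^*,\qquad
\rho_n'(a)=\sum_{k=1}^ny_{n,k}\,\delta_{k/n}(a)\,y_{n,k}^*.
\]
Both maps fix all~$p_w$, and comparing summands gives $\rho_n'\sim\rho_n\oplus\id_A$. Since
\[
\|\rho_n(s_e)-\rho_n'(s_e)\|\le\max_k\|z_{(k-1)/n}-z_{k/n}\|\to0,
\]
the sequences $(\rho_n)$ and $(\rho_n')$ define the same homomorphism $\rho\colon A\to A_\infty$. It has the required properties.
\end{proof}

\begin{proposition}\label{pro:unique}
If two unital homomorphisms $\varphi,\psi\colon\Toep(G)\to D$ agree on all $p_w$ and all~$q_w$, then $\varphi\au\psi$.
\end{proposition}

\begin{proof}
Let $D_0=D$ and $D_{j+1}=(D_j)_\infty$. Lemma~\ref{lem:summand} gives $\varphi\sim\psi\oplus\sigma$ over~$D_1$. Since $\sigma(q_w)=0$, we may view $\sigma$ as a map $A\to D_1$, where $A=\Cst(G)$. Let $\eta$ be the composite of $\rho$ from Lemma~\ref{lem:swindle} with the induced map $A_\infty\to D_2$. Then $\eta\sim\eta\oplus\sigma$. As a map on $\Toep(G)$, it satisfies $\eta(p_w)=\sigma(p_w)\le\psi(p_w)$ and $\eta(q_w)=0$. Applying Lemma~\ref{lem:summand} again, we get $\psi\sim\eta\oplus\chi$ over~$D_3$ for some~$\chi$. Hence
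\[
\varphi\sim\psi\oplus\sigma\sim\eta\oplus\sigma\oplus\chi\sim\eta\oplus\chi\sim\psi.
\]
As both maps are unital, they are unitarily equivalent in~$D_3$. Every unitary in $D_{j+1}$ lifts to a sequence of unitaries in~$D_j$ by polar decomposition. So $\varphi\au\psi$ in $D_{j+1}$ implies $\varphi\au\psi$ in~$D_j$. Apply this for $j=2,1,0$.
\end{proof}

\section{The finite case}
\label{sec:finite}

Let $F$ be a $\K$-trivial graph and let $v\in F^0$. Write $\Toep=\Toep(F)$, and let $\Toep'$ be the quotient of $\Toep(F_C^v)$ by the relations $q_{u_1}=q_{u_2}=0$. Gap projections in~$\Toep'$ are formed in the graph~$F_C^v$. Put $p=\sum_{w\in F^0}p_w\in\Toep'$.

\begin{theorem}\label{thm:finite}
There is an isomorphism $\theta\colon\Toep\to p\Toep'p$ with $\theta(p_w)=p_w$ and $\theta(q_w)=q_w$ for all $w\in F^0$.
\end{theorem}

\begin{proof}
Given an element~$a$ of a commutative monoid, consider the equations
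\begin{equation}\label{eq:monoid}
a+b=a,\qquad c+b=c,\qquad a+c=b
\end{equation}
in the unknowns $b$ and~$c$. They have at most one solution, by the usual argument for neutral elements and inverses. Namely, if $(b',c')$ is another solution, then $b=a+c=a+b'+c=b+b'$, so $b=b'$ by symmetry. Then $c=c+b'=c+a+c'$, so $c=c'$ by symmetry.

We take $a=[p_v]$ in either $V(\Toep')$ or $V(\Toep)$. In $V(\Toep')$, the solution is $b=[p_{u_1}]$, $c=[p_{u_2}]$. Indeed, the relations at $u_2$ and~$u_1$ give $c=b+c$ and $b=a+b+c=a+c$, and $a+b=a$ follows from $c\le a$. In $V(\Toep)$, two cycles at~$v$, neither of which extends the other, give $a=2a+g$ for some~$g$. Then $b=a+g$, $c=a+2g$ is the solution.

Next we construct maps in both directions. In either monoid, let $d$ be the sum of $[p_{r(e)}]$ over the edges $e\in F^1$ with $s(e)=v$. Since $F$ is strongly connected, $a\le d$, and so $d+b=d$. The condition of Lemma~\ref{lem:exist} at~$v$ reads $[p_v-q_v]=d$ for~$F$ and $[p_v-q_v]=d+b$ for~$F_C^v$, so both versions hold in both monoids. At the other vertices of~$F$, the conditions for the two graphs coincide. At $u_1$ and~$u_2$, with zero gaps, they follow from~\eqref{eq:monoid}. We obtain homomorphisms
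\[
\alpha\colon\Toep\to\Toep',\qquad\beta\colon\Toep'\to\Toep\otimes\Comp
\]
that send $p_w$ to~$p_w$ and $q_w$ to~$q_w$ for $w\in F^0$. Here $\beta(p_{u_1})$ and $\beta(p_{u_2})$ are representatives of $b,c\in V(\Toep)$, chosen orthogonal to each other and to~$1_\Toep$. By restriction we get unital maps $\alpha_0\colon\Toep\to p\Toep'p$ and $\beta_0\colon p\Toep'p\to\Toep$.

Proposition~\ref{pro:unique} gives $\beta_0\alpha_0\au\id$. For the other composite, consider $\gamma=(\alpha\otimes\id_\Comp)\beta\colon\Toep'\to\Toep'\otimes\Comp$. It fixes~$p_v$, so the uniqueness of solutions of~\eqref{eq:monoid} gives $[\gamma(p_{u_i})]=[p_{u_i}]$. Choose $y_i$ with $y_i^*y_i=\gamma(p_{u_i})$ and $y_iy_i^*=p_{u_i}$, and let $y=p+y_1+y_2$. Then $\gamma'=y\gamma(\cdot)y^*$ is a unital endomorphism of~$\Toep'$ that fixes all vertex and gap projections and restricts to $\alpha_0\beta_0$ on $p\Toep'p$.

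By Lemma~\ref{lem:subgraph}, Proposition~\ref{pro:unique} applies to the quotient map $\Toep(F_C^v)\to\Toep'$ and its composite with~$\gamma'$. So there are unitaries $z_n\in\Toep'$ with $z_nxz_n^*\to\gamma'(x)$ for all $x\in\Toep'$. In particular, $z_npz_n^*\to p$. Thus, for large~$n$, the unitary part $\tilde z_n$ of $pz_np$ in $p\Toep'p$ exists, and $\|\tilde z_n-z_np\|\to0$. These unitaries show that $\alpha_0\beta_0\au\id$.

Theorem~\ref{thm:Elliott} now provides an isomorphism $\theta\au\alpha_0$. The projections $q_w$ and $p_w-q_w$ for $w\in F^0$ partition the unit of $p\Toep'p$, and so do the projections $\theta(q_w)$ and $\theta(p_w-q_w)$. Corresponding members of the two partitions are equivalent because $\theta\au\alpha_0$. The sum of partial isometries implementing these equivalences is a unitary, and conjugating $\theta$ by it gives the desired isomorphism.
\end{proof}

\section{The general case}
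\label{sec:general}

It remains to extend~$\theta$ from the subgraph to the whole graph. Sinks and infinite emitters need no separate treatment. The main theorem of~\cite{Bentmann} is the special case of the following result in which $\Cst(E)$ is purely infinite with finitely many ideals.

\begin{theorem}
Let $v$ be a vertex of a countable graph~$E$ that supports at least two return paths, and let $P$ be the multiplier $1-p_{u_1}-p_{u_2}$ of $\Cst(E_C^v)$. Then $\Cst(E)\cong P\Cst(E_C^v)P$ and $\Cst(E)\otimes\Comp\cong\Cst(E_C^v)\otimes\Comp$.
\end{theorem}

\begin{proof}
Choose a $\K$-trivial subgraph $F\ni v$ by Lemma~\ref{lem:subgraph}, and let $\theta\colon\Toep\to p\Toep'p$ be as in Theorem~\ref{thm:finite}. Let $\iota\colon\Toep\to\Cst(E)$ and $\iota'\colon\Toep'\to\Cst(E_C^v)$ be the canonical homomorphisms. Call the vertices and edges of~$E$ that do not belong to~$F$ \emph{outer}. They are also the vertices and edges of $E_C^v$ that do not belong to~$F_C^v$.

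We regroup the defining relations. A homomorphism $\Cst(E)\to D$ amounts to a homomorphism $\pi\colon\Toep\to D$ together with projections~$P_w$ and partial isometries~$S_e$ for the outer vertices and edges, subject to the conditions below. In these, we put $P_w=\pi(p_w)$ and $Q_w=\pi(q_w)$ for $w\in F^0$, and $Q_w=P_w$ for outer~$w$.
\begin{itemize}
\item The outer $P_w$ are orthogonal to each other and to $\pi(1)$.
\item The $S_e$ have mutually orthogonal ranges, $S_e^*S_e=P_{r(e)}$ and $S_eS_e^*\le Q_{s(e)}$.
\item If $w$ is regular in~$E$, then $Q_w$ is the sum of $S_eS_e^*$ over the outer edges $e$ with $s(e)=w$.
\end{itemize}
A vertex of~$E$ is regular in~$E$ if and only if it is regular in~$E_C^v$, since $v$ emits an edge of~$E$. So homomorphisms $\Cst(E_C^v)\to D$ have exactly the same description with $\Toep'$ in place of~$\Toep$. As $\theta$ preserves $p_w$ and~$q_w$, there is a homomorphism
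\[
\Theta\colon\Cst(E)\to P\Cst(E_C^v)P
\]
that satisfies $\Theta\iota=\iota'\theta$ and preserves the outer generators.

We check that $\Theta$ is surjective. Its image contains $\iota'(p\Toep'p)$ and the outer generators. Its target is the closed span of the words $s_\mu s_\nu^*$ with $r(\mu)=r(\nu)$ and $s(\mu),s(\nu)\in E^0$. In such a word, consider a maximal block of letters $s_e$ or~$s_e^*$ with $e$ in~$F_C^v$. The vertex at either end of the block lies in~$F_C^v$. It also lies in~$E$, being $s(\mu)$, $s(\nu)$ or an endpoint of an outer edge. So it lies in~$F^0$, and the block belongs to $\iota'(p\Toep'p)$. Hence the whole word is in the image of~$\Theta$.

For injectivity, represent $\Cst(E)$ faithfully on a Hilbert space~$H$. Then $\iota\theta^{-1}$ is a unital representation of $p\Toep'p$ on $H_0=\iota(1)H$. Let $\pi$ be the induced representation of~$\Toep'$ on $\Toep'p\otimes_{p\Toep'p}H_0$. This space decomposes as $H_0\oplus H_1$, where $H_0$ is identified with the range of~$\pi(p)$. Extending by zero, we let $\pi$ act on $H\oplus H_1$, so that $\pi\theta(x)=\iota(x)\oplus0$ for $x\in\Toep$. Together with the outer generators $p_w\oplus0$ and $s_e\oplus0$, it satisfies the three conditions above. The resulting representation~$\Pi$ of $\Cst(E_C^v)$ has $\Pi\Theta(x)=x\oplus0$ on generators, hence for all $x\in\Cst(E)$. So $\Theta$ is injective.

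Finally, $p_{u_1}$ and $p_{u_2}$ are equivalent to subprojections of~$p_v$. The corner $P\Cst(E_C^v)P$ is therefore full, and Theorem~\ref{thm:Brown} gives the stable isomorphism.
\end{proof}

\end{document}
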